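# The revised GCH with finitely many exceptions: a proof without pcf theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Shelah's *More on the revised GCH*. It says that a cardinal of cofinality above a singular strong limit cardinal $\mu$ is accessible, in a Ramsey-theoretic sense, on all but finitely many cofinalities below $\mu$. The proof uses no pcf theory, scales, exact upper bounds, elementary submodels or partition theorems. It does not assume the revised GCH, which follows from the same two lemmas.

## 1. Introduction

Throughout, $\mu$ is a singular strong limit cardinal, and $\lambda$ is a cardinal, regular or singular, with $\operatorname{cf}\lambda>\mu$. A set is *small* if it has size less than $\mu$. For a set $B$ of ordinals, $\operatorname{cf}B$ is the cofinality of its order type. For a family $\mathcal P$ and an ordinal $\delta$, let $\mathcal P{\restriction}\delta=\{B\in\mathcal P:B\subseteq\delta\}$.

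**Theorem 1** (Shelah). *There are an infinite cardinal $\kappa<\mu$, a finite set $\mathfrak d$ of regular cardinals below $\mu$, and a family $\mathcal P$ of small subsets of $\lambda$ such that:*

* **(W1)** *$|\mathcal P{\restriction}\delta|<\lambda$ for every $\delta<\lambda$.*
* **(W2)** *For every small $A\subseteq\lambda$ there is $c:[A]^2\to\kappa$ such that $\mathcal P$ contains every $c$-homogeneous $B\subseteq A$ for which $\operatorname{cf}B$ is infinite and not in $\mathfrak d$.*

We call $(\kappa,\mathfrak d,\mathcal P)$ a *witness* for $\lambda$.

This is Lemma 3.1 of [10], which we cite by the numbering of the 2004 arXiv version. There it is stated relative to an increasing continuous cofinal map $h:\operatorname{cf}\lambda\to\lambda$. It asks for an increasing sequence of families $\mathcal P_\alpha\subseteq[h(\alpha)]^{<\mu}$, each of size less than $\lambda$. A homogeneous $B$ with no last element must lie in $\mathcal P_\delta$ whenever
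$$\delta=\sup_{x\in B}\min\{\alpha+1:x<h(\alpha)\}$$
has infinite cofinality outside $\mathfrak d$. In that situation $B\subseteq h(\delta)$ and $\operatorname{cf}B=\operatorname{cf}\delta$. So Theorem 1 gives this form with $\mathcal P_\alpha=\mathcal P{\restriction}h(\alpha)$. The condition in [10] on the position of $A$ relative to $h$ is not needed.

### Previous work

Theorem 1 continues Shelah's revised GCH theorem [8]. That theorem has several proofs, including the short one in [10, §1], its exposition by Abraham and Magidor [1], and Eisworth's [2]. Matet [6] compares its formulations. The revised GCH bounds the exceptional cofinalities below $\mu$. The point of Theorem 1 is that only finitely many are excluded.

The only earlier proof of Theorem 1 that I know is Shelah's. It is an induction on $\lambda$ with two cases, each using a chain of elementary submodels.

* The first case assumes that $\lambda$ is inaccessible for countably complete pcf. It uses a form of the "cov versus pp" theorem ([10, 1.6], [7, II.5.4]) and the pcf computation of the number of branches of a tree [9, §2].
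* The second case represents $\lambda$ by a reduced product that has true cofinality $\operatorname{cf}\lambda$. This uses [10, 1.7, 1.8, 2.2, 2.8], and through them the pcf theorem and [9, 1.1]. The argument then works with a scale and its exact upper bounds.

Eisworth [3] recently gave a direct proof of "cov versus pp" from pcf generators, which simplifies one of these ingredients.

### What is new

The contribution is a proof that needs none of this machinery. There are two main changes.

1. We divide the cases by a purely combinatorial condition, which involves only $\theta$-complete ideals on $\theta$ itself. In the first case, the bound on branches is then immediate. The covering theorem follows by a short induction in which a covering family is itself covered (Lemma 3). In the pcf approach, matching the completeness of an ideal to the size of its index set is a separate theorem; see [2, Fact 2].
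2. In the second case we need neither a true cofinality nor an increasing sequence. A sequence of functions whose proper initial segments are bounded is enough, and we obtain one by counting (Lemma 5).

Several ideas are kept from [10]: the two-case induction, the minimal sequence and the auxiliary ideal in Lemma 5, the recovery of a set from its coordinates, the colourings, and the recursive definition of $\mathfrak d$. The use of well-founded reduced products to count almost disjoint functions goes back to Galvin and Hajnal [4].

Sections 2–5 contain the whole proof and use only basic cardinal arithmetic. Section 6 gives complements.

## 2. Preliminaries

We use two counting facts without comment. If $\sigma,\theta<\mu$, then $\sigma^\theta<\mu$. A union of at most $\mu$ sets of size less than $\lambda$ has size less than $\lambda$.

Ideals are proper, and *$\theta$-complete* means closed under unions of fewer than $\theta$ sets. Members of an ideal $J$ are *null*, and other subsets of its underlying set are *positive*. We write $f<_Jg$ if $\{i:f(i)\ge g(i)\}\in J$. If $J$ is closed under countable unions, $<_J$ is well founded on ordinal-valued functions, since an infinite descending sequence would descend at some coordinate.

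Call $\theta$ *admissible* if it is regular, $\omega<\theta<\mu$, and $\theta\ne\operatorname{cf}\mu$.

**Lemma 2.** *Let $\theta$ be admissible and let $I$ be a $\theta$-complete ideal on a subset of $\theta$. The union of a $\subseteq$-increasing sequence of null sets is null, provided the length of the sequence does not have cofinality $\theta$. In particular, a function from a positive set into $\omega$, or into $\mu$, is bounded on a positive subset.*

*Proof.* If the cofinality is less than $\theta$, use completeness. If it is greater, the sequence is eventually constant. For the last assertion, given a function $\varphi$, consider the sets $\{i:\varphi(i)\le\xi\}$. ∎

Let $J$ be an ideal on $\theta$ and let $X\subseteq\theta$. Two functions on $X$ are *$J$-different* if the set on which they agree is in $J$. A sequence of sets $\langle S_i:i\in X\rangle$ is *$J$-large* if there are $u_x\in\prod_{i\in X}S_i$, for $x<\lambda$, such that $u_x$ and $u_y$ are $J$-different whenever $x\ne y$. If $X\in J$, the $u_x$ may coincide.

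Largeness depends only on the cardinals $|S_i|$. It is preserved by enlarging the $S_i$ and by restricting to a subset of $X$. We regard ordinal-valued functions as sequences of sets. Taking a maximal family of pairwise $J$-different functions gives the following.

> **(M)** If $X\notin J$ and $\langle S_i:i\in X\rangle$ is not $J$-large, there is $G\subseteq\prod_{i\in X}S_i$ with $|G|<\lambda$ such that every member of the product agrees with some member of $G$ on a $J$-positive set.

Call $\lambda$ *reducible* if, for some admissible $\theta$, some $\theta$-complete ideal $J$ on $\theta$ and some $\chi<\lambda$, there are $\lambda$ pairwise $J$-different functions $\theta\to\chi$. Otherwise $\lambda$ is *irreducible*.

## 3. Irreducible cardinals

A *$\kappa$-cover* of a set $S$ is a family of small subsets of $S$, closed under subsets and containing $\emptyset$, such that every small subset of $S$ is a union of at most $\kappa$ members.

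**Lemma 3.** *Let $\lambda$ be irreducible and $\kappa=\operatorname{cf}\mu$. Every set $S$ of size less than $\lambda$ has a $\kappa$-cover of size less than $\lambda$.*

*Proof.* We prove the following by induction on infinite cardinals $\theta<\mu$, for all such $S$ simultaneously:

> There is $Q_\theta(S)\subseteq[S]^{\le\theta}$ of size less than $\lambda$ such that every $A\in[S]^{\le\theta}$ is covered by at most $\kappa$ members of $Q_\theta(S)$.

The subsets of members of $\bigcup_{\theta<\mu}Q_\theta(S)$ then form the required cover.

For $\theta\le\kappa$ take $Q_\theta(S)=[S]^{\le1}$. Let $\theta>\kappa$. It suffices to find $R\subseteq[S]^{\le\theta}$ of size less than $\lambda$ such that every $A\in[S]^{\le\theta}$ is covered by *fewer than $\theta$* members of $R$. Indeed, the induction hypothesis applies to the set $R$, and
$$Q_\theta(S)=\Big\{\bigcup q:\ q\in Q_\sigma(R)\text{ for some infinite cardinal }\sigma<\theta\Big\}$$
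is then as required.

If $\theta$ is singular, take $R=\bigcup_{\sigma<\theta}Q_\sigma(S)$. Each $A$ is a union of $\operatorname{cf}\theta$ sets of size less than $\theta$, so it is covered by at most $\kappa\cdot\operatorname{cf}\theta<\theta$ members of $R$.

If $\theta$ is regular, it is admissible. For each $\theta$-complete ideal $J$ on $\theta$, irreducibility lets us choose $G_J\subseteq{}^\theta S$ as in (M). There are at most $2^{2^\theta}<\mu$ ideals, so $G=\bigcup_JG_J$ has size less than $\lambda$. Put $R=\{\operatorname{ran}g:g\in G\}$.

Given a nonempty $A\in[S]^{\le\theta}$, choose a surjection $u:\theta\to A$. For $g\in G$ let $E_g=\{i:u(i)=g(i)\}$. Some collection of fewer than $\theta$ of the sets $E_g$ covers $\theta$. Otherwise they would generate a proper $\theta$-complete ideal $J$, whereas $E_g\notin J$ for some $g\in G_J$. The ranges of the corresponding functions $g$ cover $A$. ∎

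**Proposition 4.** *An irreducible $\lambda$ has a witness with $\kappa=\operatorname{cf}\mu$ and $\mathfrak d=\{\omega,\operatorname{cf}\mu\}$.*

*Proof.* Fix an increasing sequence $\langle\delta_\alpha:\alpha<\operatorname{cf}\lambda\rangle$ cofinal in $\lambda$, and apply Lemma 3 to each $\delta_\alpha$. For $\delta<\lambda$, take the least $\alpha$ with $\delta\le\delta_\alpha$, and let $\mathcal Q_\delta$ be the union of the chosen covers of the $\delta_\gamma$ with $\gamma\le\alpha$. The families $\mathcal Q_\delta$ increase with $\delta$, are closed under subsets, and have size less than $\lambda$. Put
$$\mathcal P=\{B\in[\lambda]^{<\mu}:\ \operatorname{cf}B\text{ is admissible and }B\cap\beta\in\mathcal Q_\beta\text{ for all }\beta\in B\}.$$

For (W1), fix $\delta<\lambda$ and an admissible $\theta$. For each $B\in\mathcal P{\restriction}\delta$ of cofinality $\theta$, choose an increasing cofinal sequence $\langle\beta_i:i<\theta\rangle$ in $B$. Define $s_B:\theta\to\mathcal Q_\delta$ by $s_B(i)=B\cap\beta_i$. The values of $s_B$ on any unbounded set have union $B$. So the functions $s_B$ are pairwise different modulo the ideal of bounded subsets of $\theta$. By irreducibility there are fewer than $\lambda$ of them. Now sum over $\theta$.

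For (W2), let $A\subseteq\lambda$ be small. For $\beta\in A$ write $A\cap\beta=\bigcup_{j<\kappa}q_{\beta,j}$ with $q_{\beta,j}\in\mathcal Q_\beta$. For $\alpha<\beta$ in $A$, let $c\{\alpha,\beta\}$ be the least $j$ with $\alpha\in q_{\beta,j}$. If $B$ is homogeneous of colour $j$, then $B\cap\beta\subseteq q_{\beta,j}$ for every $\beta\in B$. Hence $B\in\mathcal P$ whenever $\operatorname{cf}B$ is infinite and not in $\mathfrak d$. ∎

## 4. Coordinates for a reducible cardinal

**Lemma 5.** *Let $\lambda$ be reducible. There are an admissible $\theta$, a $\theta$-complete ideal $I$ on a set $Y\subseteq\theta$, cardinals $\lambda_i<\lambda$ with $\operatorname{cf}\lambda_i>\mu$ for $i\in Y$, and functions $f_x\in\prod_{i\in Y}\lambda_i$ for $x<\lambda$, with the following properties. For $B\subseteq\lambda$ write $B_i=\{f_x(i):x\in B\}$.*

* **(a)** *The $f_x$ are pairwise $I$-different.*
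* **(b)** *For every $\delta<\lambda$ there is $b_\delta\in\prod_{i\in Y}\lambda_i$ with $f_x<_Ib_\delta$ for all $x<\delta$.*
* **(c)** *If $|S_i|<\lambda_i$ for all $i\in Y$, then fewer than $\lambda$ small sets $B\subseteq\lambda$ satisfy $\{i\in Y:B_i\in S_i\}\notin I$.*

Note that these properties persist when everything is restricted to a positive subset of $Y$.

*Proof.* Let $\theta$ and $J$ be given by reducibility. In this proof "large" means $J$-large.

**Step 1: the cardinals.** Choose a $<_J$-minimal large $g:\theta\to\lambda$. The set $\{i:g(i)<\omega\}$ is in $J$, because $\omega^\theta<\lambda$. Put $\lambda_i=\max(|g(i)|,\omega)$ and $\Pi=\prod_{i<\theta}\lambda_i$. Then $\langle\lambda_i:i<\theta\rangle$ is large. No $b\in\Pi$ is large, since $b<_Jg$. Fix a set $F\subseteq\Pi$ of $\lambda$ pairwise $J$-different functions.

**Step 2: the ideal.** Let
$$I=\{X\subseteq\theta:\ b{\restriction}X\text{ is large for some }b\in\Pi\}.$$
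This family contains $J$, is closed under subsets, and does not contain $\theta$.

It is also $\theta$-complete. Suppose $X$ is a union of fewer than $\theta$ sets $X_\xi\in I$, which we may take to be disjoint. Let $\langle u^\xi_x:x<\lambda\rangle$ show that $b^\xi{\restriction}X_\xi$ is large, where $b^\xi\in\Pi$. Choose $b\in\Pi$ agreeing with each $b^\xi$ on $X_\xi$. Since $J$ is $\theta$-complete, the functions $\bigcup_\xi u^\xi_x$ show that $b{\restriction}X$ is large.

For $b\in\Pi$ and $X\subseteq\theta$ let
$$F(b,X)=\{f\in F:f(i)\le b(i)\text{ for all }i\in X\}.$$
The function $i\mapsto b(i)+1$ is in $\Pi$, so the definition of $I$ gives
$$|F(b,X)|<\lambda\quad\text{whenever }X\notin I.\tag{1}$$
For $G\subseteq\Pi$ let $F[G]=\bigcup\{F(b,X):b\in G,\ X\notin I\}$. Directly from this definition,
$$\text{every }f\in F\setminus F[G]\text{ satisfies }b<_If\text{ for all }b\in G.\tag{2}$$
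If $|G|<\operatorname{cf}\lambda$, then $|F[G]|<\lambda$ by (1), so $G$ has a $<_I$-upper bound in $\Pi$.

**Step 3: $\operatorname{cf}\lambda_i>\mu$ for $I$-almost all $i$.** Suppose not. As $\mu$ is singular, Lemma 2 gives $X\notin I$ and $\sigma<\mu$ with $\operatorname{cf}\lambda_i\le\sigma$ on $X$. Then $\prod_{i\in X}\lambda_i$ has a pointwise cofinal subset of size at most $\sigma^\theta<\mu$. So $F$ is a union of fewer than $\mu$ sets $F(b,X)$, contradicting (1).

**Step 4: the functions.** We find $Y\notin I$ and distinct $f_x\in F$, for $x<\lambda$, such that
$$\text{for each }\delta<\lambda,\ \{f_x:x<\delta\}\text{ is covered by fewer than }\operatorname{cf}\lambda\text{ sets }F(b,Y).\tag{3}$$
If $\lambda$ is regular, take $Y=\theta$ and any enumeration of $F$. This works because $f\in F(f,Y)$ for all $f\in F$.

Let $\lambda$ be singular. We claim that $\sup_{b\in\Pi}|F(b,Y)|=\lambda$ for some $Y\notin I$. Otherwise a single cardinal $\sigma$ with $\mu\le\sigma<\lambda$ bounds $|F(b,X)|$ for all $b\in\Pi$ and $X\notin I$. Take $G\subseteq F$ of size $\sigma^+$. Then $|F[G]|\le\sigma^+<\lambda$, so (2) gives a $<_I$-upper bound $f\in F$ of $G$. But then $G\subseteq F[\{f\}]$, which has size at most $\sigma$. This contradiction proves the claim.

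Split $\lambda$ into consecutive bounded intervals $[\delta_\alpha,\delta_{\alpha+1})$, for $\alpha<\operatorname{cf}\lambda$. Choose $b^\alpha\in\Pi$ with $|F(b^\alpha,Y)|>|\delta_{\alpha+1}|$. For $x$ in the $\alpha$th interval, recursively choose $f_x\in F(b^\alpha,Y)\setminus\{f_y:y<x\}$. This gives (3).

In both cases, let $b_\delta$ be a $<_I$-upper bound of the functions $b$ occurring in (3). Then (b) holds on $Y$, and (a) holds because $J\subseteq I$. By Step 3 we may remove from $Y$ all $i$ with $\operatorname{cf}\lambda_i\le\mu$.

**Step 5: counting.** Let $|S_i|<\lambda_i$ for $i\in Y$. If $Z\subseteq Y$ and $Z\notin I$, then $Z\notin J$ and $\langle S_i:i\in Z\rangle$ is not large. Choose $G_Z\subseteq\prod_{i\in Z}S_i$ as in (M).

Suppose that $B$ is small and $Z=\{i\in Y:B_i\in S_i\}\notin I$. There are $s\in G_Z$ and a $J$-positive $W\subseteq Z$ with $s(i)=B_i$ for all $i\in W$. Thus
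$$B\subseteq H(s,W):=\{x<\lambda:f_x(i)\in s(i)\text{ for all }i\in W\}.$$
The map $x\mapsto f_x{\restriction}W$ is injective, since $W\notin J$. Hence $|H(s,W)|\le|B|^\theta<\mu$. There are fewer than $\lambda$ pairs $(s,W)$ in all, and each small $H(s,W)$ has fewer than $\mu$ subsets. This proves (c).

Finally, restrict $I$, the $f_x$ and the $b_\delta$ to $Y$. ∎

## 5. Proof of Theorem 1

We use induction on $\lambda$. By Proposition 4 we may assume that $\lambda$ is reducible. Apply Lemma 5, and choose a witness $(\kappa_i,\mathfrak d_i,\mathcal P_i)$ for each $\lambda_i$, $i\in Y$. By Lemma 2 we may shrink $Y$ so that, for some infinite cardinal $\sigma<\mu$ and some $n<\omega$, all $i\in Y$ satisfy $\kappa_i\le\sigma$ and $|\mathfrak d_i|\le n$. Put
$$\kappa=\sigma^\theta,\qquad \mathfrak d=\{\theta\}\cup\{\tau:\tau\in\mathfrak d_i\text{ for }I\text{-almost all }i\in Y\}.$$
Any finitely many members of the second set lie in a common $\mathfrak d_i$, so $|\mathfrak d|\le n+1$.

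Let $\mathcal P$ consist of the small $B\subseteq\lambda$ such that
$$\{i\in Y:B_i\in\mathcal P_i{\restriction}b_\delta(i)\}\notin I\quad\text{for every }\delta<\lambda\text{ with }B\subseteq\delta.\tag{4}$$
Then (W1) follows from (c), applied to $S_i=\mathcal P_i{\restriction}b_\delta(i)$.

For (W2), let $A\subseteq\lambda$ be small. For $i\in Y$, let $c_i:[A_i]^2\to\sigma$ be given by (W2) for $\lambda_i$. For $x<y$ in $A$, let $c\{x,y\}$ be the function on $Y$ given by
$$c\{x,y\}(i)=\begin{cases}c_i\{f_x(i),f_y(i)\}&\text{if }f_x(i)<f_y(i),\\ \mathsf{equal}&\text{if }f_x(i)=f_y(i),\\ \mathsf{down}&\text{if }f_x(i)>f_y(i).\end{cases}$$
There are at most $\kappa$ colours.

Let $B\subseteq A$ be homogeneous of colour $t$, and suppose $\tau=\operatorname{cf}B$ is infinite and not in $\mathfrak d$. Since $B$ is infinite, $t$ never takes the value $\mathsf{down}$. By (a), it takes the value $\mathsf{equal}$ only on a null set. Let $U$ be the complement of that set in $Y$.

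For $i\in U$, the map $x\mapsto f_x(i)$ is strictly increasing on $B$, and $B_i$ is $c_i$-homogeneous of cofinality $\tau$. Therefore $B_i\in\mathcal P_i$ for all $i$ in
$$V=\{i\in U:\tau\notin\mathfrak d_i\}.$$
This set is positive because $\tau\notin\mathfrak d$.

Now suppose $B\subseteq\delta<\lambda$. For $x\in B$, the set
$$N_x=\{i\in U:f_x(i)\ge b_\delta(i)\}$$
is null by (b). These sets increase with $x\in B$, and $\tau\ne\theta$. By Lemma 2 their union $N$ is null. For every $i$ in the positive set $V\setminus N$ we have $B_i\in\mathcal P_i{\restriction}b_\delta(i)$. This is (4), so $B\in\mathcal P$. ∎

## 6. Complements

### The revised GCH

Lemmas 3 and 5 also give the theorem of [8] and [10, §1].

**Theorem 6** (Shelah). *Every cardinal $\chi\ge\mu$ has a $\kappa$-cover of size at most $\chi$, for some $\kappa<\mu$.*

*Proof.* We show by induction on $\lambda$, with $\operatorname{cf}\lambda>\mu$, that for some $\kappa<\mu$ every $\delta<\lambda$ has a $\kappa$-cover of size less than $\lambda$. The theorem is the case $\lambda=\chi^+$, $\delta=\chi$.

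For irreducible $\lambda$ use Lemma 3. Otherwise apply Lemma 5, and by Lemma 2 shrink $Y$ so that one infinite $\sigma<\mu$ works for all the $\lambda_i$. Given $\delta<\lambda$, let $S_i$ be a $\sigma$-cover of $b_\delta(i)$ with $|S_i|<\lambda_i$. The family
$$\mathcal Q=\{B\in[\delta]^{<\mu}:\{i\in Y:B_i\in S_i\}\notin I\}$$
is closed under subsets, and has size less than $\lambda$ by (c).

For small $A\subseteq\delta$, write $A_i\cap b_\delta(i)=\bigcup_{j<\sigma}q_{i,j}$ with $q_{i,j}\in S_i$. Colour $x\in A$ by the function sending $i$ to the least $j$ with $f_x(i)\in q_{i,j}$, or to $\sigma$ if there is none. By (b), each nonempty colour class $B$ has $B_i\in S_i$ for almost all $i$. So $\mathcal Q$ is a $\sigma^\theta$-cover of $\delta$. ∎

### The exceptional set

Two witnesses for $\lambda$ combine into a witness $(\kappa\cdot\kappa',\ \mathfrak d\cap\mathfrak d',\ \mathcal P\cup\mathcal P')$, by pairing the colourings. So there is a least exceptional set.

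The proof of Lemma 5 can start from any *representation* of $\lambda$. By this we mean an admissible $\theta$, a $\theta$-complete ideal $J$ on $\theta$, and a $J$-large sequence of infinite cardinals below $\lambda$ whose product has no $J$-large member. Consider any well-founded tree of representations with root $\lambda$ whose leaves of cofinality above $\mu$ are irreducible. Running the induction along this tree puts into $\mathfrak d$ only $\omega$, $\operatorname{cf}\mu$, and cardinals $\theta$ used in the tree. Hence each member of the least exceptional set, other than $\omega$ and $\operatorname{cf}\mu$, is used in every such tree.

The proof in [10] reduces to $\operatorname{cf}\mu=\omega$. In that case this is the description of $\mathfrak d$ in [10, 2.12 and 3.3], with each filter on $\theta$ understood to be $\theta$-complete.

### Diamond

Since Theorem 1 contains [10, 3.1], the deductions made from that result in [10] are unaffected. We recall the argument for the diamond application stated in its abstract. It uses the Erdős–Rado theorem $(2^\rho)^+\to(\rho^+)^2_\rho$ for infinite $\rho$.

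**Corollary 7** (Shelah). *Let $\lambda=\lambda^{<\lambda}>\mu$. There are families $D_\delta$ of subsets of $\delta$, with $|D_\delta|<\lambda$, such that for all but finitely many regular $\tau<\mu$ and every $X\subseteq\lambda$, the set $\{\delta<\lambda:\operatorname{cf}\delta=\tau,\ X\cap\delta\in D_\delta\}$ is stationary.*

*Proof.* Fix a witness $(\kappa,\mathfrak d,\mathcal P)$. List the bounded subsets of $\lambda$ as $\langle e_x:x<\lambda\rangle$, each appearing cofinally often. Put
$$D_\delta=\Big\{\delta\cap\bigcup_{x\in B}e_x:B\in\mathcal P{\restriction}\delta\Big\}.$$
Let $\tau<\mu$ be regular with $\tau\notin\mathfrak d$, let $X\subseteq\lambda$, and let $E$ be a club. For $\varepsilon<(2^{\kappa+\tau})^+$, choose $\gamma_\varepsilon\in E$ above all earlier $x_\zeta$, and then $x_\varepsilon>\gamma_\varepsilon$ with $e_{x_\varepsilon}=X\cap\gamma_\varepsilon$. By (W2) and the Erdős–Rado theorem, the set of all $x_\varepsilon$ has a subset $B\in\mathcal P$ of order type $\tau$. Then $\delta=\sup B$ lies in $E$, has cofinality $\tau$, and satisfies $X\cap\delta\in D_\delta$. ∎

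When $\lambda=\chi^+=2^\chi$, this gives $\diamondsuit(\{\delta<\lambda:\operatorname{cf}\delta=\tau\})$ for these $\tau$. Here we use Kunen's theorem that, on a stationary subset of $\chi^+$, diamond with $\chi$ guesses at each point implies diamond [5, Chapter II].
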